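\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Acylindrical Graphs of Locally Finite Height Groups]{A Short Proof of Cohen's Theorem on Acylindrical Graphs of Locally Finite Height Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cohen, which replaces an acylindrical splitting of a finitely presented group into locally finite height groups by a finite height acylindrical splitting over finitely generated groups. The proof rests on one estimate: an infinite subgroup fixes a bounded number of edges of the Dunwoody--Sageev resolution. As a consequence of the method, we obtain a local criterion for finite height that applies to any cocompact tree mapping to an acylindrical one.
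\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finitely presented group that splits as an acylindrical graph of free groups. The edge groups may have infinite rank, which puts the splitting out of reach of the usual combination theorems, so one would like to exchange it for a splitting over finitely generated groups without losing acylindricity. Cohen \cite{Cohen} showed that this can be done, for a much larger class of stabilisers, and deduced that $G$ is hyperbolic and virtually compact special. In this paper we give a simpler proof of his main theorem.

We use Weidmann's version \cite{Weidmann} of Sela's notion of acylindricity \cite{Sela}.

\begin{definition}
Let $k, C\geq 1$. A $G$-tree is \emph{$(k,C)$-acylindrical} if no geodesic segment of length $k$ is fixed pointwise by more than $C$ elements of $G$, and \emph{acylindrical} if this holds for some $k$ and $C$. It is \emph{non-elementary} if $G$ fixes no vertex and preserves no bi-infinite geodesic.
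\end{definition}

A $G$-tree is a \emph{finite height splitting} if its edge stabilisers have finite height in $G$ (see Definition~\ref{def:height}). For hyperbolic $G$, it is a \emph{quasi-convex splitting} if they are quasi-convex. Gitik, Mj, Rips and Sageev \cite{GMRS} proved that quasi-convex subgroups of hyperbolic groups have finite height. The converse is a form of a question of Swarup \cite{Bestvina}.

\begin{conjecture}\label{conj}
In a hyperbolic group, every finitely generated subgroup of finite height is quasi-convex.
\end{conjecture}

A $G$-tree $T'$ \emph{dominates} a $G$-tree $T$ if there is a surjective equivariant graph morphism $T'\to T$. When $G$ is finitely presented, the \emph{Dunwoody--Sageev resolution} \cite{DS} provides a dominating tree with finitely generated edge stabilisers. The difficulty is that this tree need not inherit acylindricity from $T$ \cite[Proposition~1.9]{Cohen}. Call a group \emph{locally finite height} if all of its finitely generated subgroups have finite height in it. The result we prove is the following.

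\begin{theorem}[{Cohen \cite[Theorems~1.4 and~3.3]{Cohen}}]\label{thm:intro}
Let $G$ be a finitely presented group whose finite subgroups have bounded order, and let $T$ be a minimal, non-elementary, acylindrical $G$-tree. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item Every vertex stabiliser of $T$ is locally finite height.
\item Some edge stabiliser of $T$ has finite height in $G$ and is locally finite height.
\end{enumerate}
Then $G$ has a non-elementary, acylindrical, finite height splitting $T'$ with finitely generated edge stabilisers. The tree $T'$ dominates $T$ in case (a), and also in case (b) if every edge stabiliser of $T$ has the two stated properties. If $G$ is hyperbolic and Conjecture~\ref{conj} holds, then $T'$ is a quasi-convex splitting.
\end{theorem}

Like Cohen, we take $T'$ to be the resolution. His proof of (a) then has three stages. It obtains finite generation of the vertex stabilisers of $T'$ from a theorem of Bieri \cite{Bieri}. It proves acylindricity by a case analysis of how a long path in $T'$ can fold into $T$. Finally it passes from acylindricity to finite height by a second counting argument \cite[Lemma~2.14]{Cohen}.

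We replace these stages by one count, by making two changes. We start from an infinite subgroup and consider its whole fixed subtree $F\subseteq T'$, since a bound on the size of $F$ gives finite height and acylindricity together. We also compare \emph{edge} stabilisers of $T'$ directly with \emph{vertex} stabilisers of $T$, so that one constant bounds both the valence of the image of $F$ in $T$ and the number of edges of $F$ over each vertex. The vertex stabilisers of $T'$ never appear. Case (b) follows from the same elementary lemma as case (a). We also dispense with two further inputs of \cite{Cohen}: Osin's classification of acylindrical actions \cite{Osin}, and the acylindricity of collapsed splittings \cite[Lemma~2.20]{CohenTrees}.

The ingredients of the count have precedents. Lemma~\ref{lem:fibres} isolates an observation that Cohen makes for vertices. Bounding a subtree by using acylindricity for its diameter and height for its valence is the idea of \cite[Lemma~2.14]{Cohen}, and similar reasoning appears earlier in the study of domains of boundary points by Dahmani \cite{Dahmani} and Martin \cite{Martin}. Our contribution is to run this argument once, across the map $T'\to T$.

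\section{Preliminaries - Height and Resolutions}
We refer to \cite{Serre} for the basic theory of groups acting on trees. Trees are simplicial and actions have no inversions. We write $E(T)$ for the set of \emph{oriented} edges of $T$, so that each geometric edge is counted twice, and $i(e)$ for the initial vertex of $e$. Graph morphisms send edges to edges. A $G$-tree is \emph{minimal} if it has no proper non-empty invariant subtree. The stabiliser of a point $x$ of a $G$-set is written $G_x$.

\subsection{Finite Height}
\begin{definition}\label{def:height}
Let $K\leq H$ be groups. The \emph{height} $h_H(K)$ is the supremum of the integers $n\geq 0$ for which there are distinct cosets $g_1K,\dots,g_nK\in H/K$ with $\bigcap_j g_jKg_j^{-1}$ infinite.
\end{definition}

The convention in \cite{Cohen} differs from this by one, which does not affect finiteness. Since $gKg^{-1}$ is the stabiliser of the point $gK$, the definition says that
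\begin{equation}\label{eq:height}
h_H(K)\leq n \iff \text{every infinite subgroup of $H$ fixes at most $n$ points of $H/K$.}
\end{equation}

\subsection{The Dunwoody--Sageev Resolution}
The next theorem is the standard tool that we share with \cite{Cohen}, where it is quoted without proof. To keep the paper self-contained we derive the exact form we need, by a folding argument in the manner of Stallings \cite{Stallings} and Levitt--Paulin \cite{LP}. A reader who knows the result may go straight to Section~\ref{sec:main}.

\begin{theorem}[{see \cite[Lemma~2.2]{DS}}]\label{thm:DS}
Let $G$ be finitely presented, and let $S$ be a minimal $G$-tree with at least one edge. Then there are a $G$-tree $T'$, with finitely many orbits of edges and finitely generated edge stabilisers, and a surjective equivariant morphism $\phi\colon T'\to S$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the Cayley graph of a finite presentation, and fix a vertex $s\in S$. For each generator $a$ choose an edge path of positive length from $s$ to $as$, allowing backtracking, and map the edge of $\Gamma$ from $g$ to $ga$ onto the $g$-translate of this path. After subdividing $\Gamma$ we have an equivariant morphism $\rho\colon\Gamma\to S$.

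Call two vertices, or two edges, of $\Gamma$ \emph{linked} if they lie on a common relator loop and have the same image under $\rho$. Let $q\colon\Gamma\to T'$ be the quotient by the equivalence relation that this generates. Then $T'$ is a connected $G$-graph with finitely many orbits of edges, and $\rho=\phi\circ q$ for an equivariant morphism $\phi$, which is onto because $S$ is minimal.

On each relator loop $L$, the map $q$ factors through the tree $\rho(L)$. Hence $q(L)$ is null-homotopic, and $q_*\colon\pi_1(\Gamma)\to\pi_1(T')$ is trivial. For the same reason linked vertices, and so any two vertices identified by $q$, are joined by a path whose image is a null-homotopic loop. Inserting such paths between lifts of consecutive edges, we can lift any loop in $T'$ up to homotopy. Thus $q_*$ is also onto, and $T'$ is a tree.

Finally, form the graph with vertex set $E(\Gamma)$ in which linked edges are adjacent. It is locally finite, because each edge of $\Gamma$ lies on finitely many relator loops, and $G$ acts freely on its vertices with finitely many orbits. Its components are the edges of $T'$. So each edge stabiliser of $T'$ acts freely and with finitely many orbits on the vertices of a connected locally finite graph, and is therefore finitely generated.
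\end{proof}

\section{Fixed Edges of Infinite Subgroups}\label{sec:main}
\subsection{Fixed Points in Fibres}
All of our assumptions on height enter through the following lemma.

\begin{lemma}\label{lem:fibres}
Let $p\colon X\to Y$ be an equivariant map of $G$-sets. Suppose that $X$ has finitely many orbits and that $G_x$ has finite height in $G_{p(x)}$ for every $x\in X$. Then there is an $N$ such that every infinite subgroup of $G$ fixes at most $N$ points in each fibre of $p$.
\end{lemma}
\begin{proof}
The height of $G_x$ in $G_{p(x)}$ depends only on the orbit of $x$. Let $N$ be the sum of these heights over the orbits. If an infinite subgroup $I$ fixes a point $x\in p^{-1}(y)$, then $I\leq G_y$, and
\[Gx\cap p^{-1}(y)=G_y\cdot x\cong G_y/G_x\]
as $G_y$-sets. By \eqref{eq:height}, $I$ fixes at most $h_{G_y}(G_x)$ points of this set. Now sum over the orbits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}
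Let $G$ and $T$ be as in Theorem~\ref{thm:intro}. In case (a), put $S=T$. In case (b), keep the edges of $T$ whose stabilisers have the two stated properties, and let $S$ be the $G$-tree obtained by collapsing all the others. The surviving edges keep their stabilisers, and $S=T$ if every edge is kept. In both cases $S$ has an edge, and $S$ is minimal because an invariant subtree of $S$ pulls back to an invariant subtree of $T$.

Let $\phi\colon T'\to S$ be given by Theorem~\ref{thm:DS}. The edge stabilisers of $T'$ are finitely generated, and $T'$ dominates $T$ whenever $S=T$. Theorem~\ref{thm:intro}, including its last sentence, is therefore immediate from the following.

\begin{theorem}\label{thm:main}
The $G$-tree $T'$ is a non-elementary, acylindrical, finite height splitting.
\end{theorem}
\begin{proof}
Each of the three properties will be deduced from one estimate.

\begin{claim}\label{claim}
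There is an $M$ such that every infinite subgroup $I\leq G$ fixes at most $M$ edges of $T'$.
\end{claim}

In case (a), let $T$ be $(k,C)$-acylindrical, and define $p\colon E(T')\to V(T)$ by $p(f)=i(\phi(f))$. Each $G_f$ is a finitely generated subgroup of $G_{p(f)}$, and so has finite height in it. Let $N$ be the constant of Lemma~\ref{lem:fibres}, and let $F\subseteq T'$ be the fixed subtree of $I$, which we may assume is non-empty. Each fibre of $p$ contains at most $N$ edges of $F$, so the tree $\phi(F)$ has valence at most $N$. It also has diameter less than $k$, since it is fixed pointwise by the infinite group $I$. Hence $\phi(F)$ has at most $1+N+\dots+N^{k-1}$ vertices. At most $N$ edges of $F$ are sent by $p$ to each of these, so we may take $M=N+N^2+\dots+N^k$.

In case (b), Lemma~\ref{lem:fibres} applies to the map from $E(S)$ to a point: the edge stabilisers of $S$ have finite height in $G$, and there are finitely many orbits because $\phi$ is onto. It also applies to $\phi\colon E(T')\to E(S)$, since each $G_f$ is a finitely generated subgroup of the locally finite height group $G_{\phi(f)}$. So $I$ fixes at most $N_1$ edges of $S$, and at most $N_2$ edges of $T'$ above each, with $N_1$ and $N_2$ independent of $I$. Taking $M=N_1N_2$ proves the claim.

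\medskip
Applying the claim to the orbit $Gf\cong G/G_f$ of an edge $f$ of $T'$ gives $h_G(G_f)\leq M$ by \eqref{eq:height}, so $T'$ is a finite height splitting. The claim also shows that the pointwise stabiliser of a segment of length $M+1$ is finite. Finite subgroups of $G$ have bounded order, so $T'$ is acylindrical.

It remains to see that $T'$ is non-elementary. A fixed vertex of $T'$ would map to a fixed vertex of $S$, which is impossible as $S$ is minimal and has an edge. If $G$ preserved a line in $T'$, then by the claim it would act on that line with finite kernel, and so would have a cyclic normal subgroup $\langle z\rangle$ of finite index. If $z$ is elliptic on $T$, then $G$ has a finite orbit in $T$ and so fixes a vertex. Otherwise $G$ preserves the axis of $z$ in $T$. Both contradict the assumption that $T$ is non-elementary.
\end{proof}

\subsection{Weakening the Hypotheses}
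We finish by recording what the count in case (a) really uses. The following needs neither a finite presentation nor a bound on finite subgroups, and its special case $\phi=\mathrm{id}$ is \cite[Lemma~2.14]{Cohen}.

\begin{corollary}\label{cor:criterion}
Let $G$ be any group and $\phi\colon T'\to T$ an equivariant morphism of $G$-trees, where $T$ is acylindrical and $T'$ has finitely many orbits of edges. Then $T'$ is a finite height splitting if and only if $G_f$ has finite height in $G_{i(\phi(f))}$ for every $f\in E(T')$.
\end{corollary}
\begin{proof}
The condition is exactly what is needed to apply Lemma~\ref{lem:fibres} in case (a) of Claim~\ref{claim}, and the claim gives finite height as before. Conversely, if $G_f\leq H\leq G$ then $H/G_f\subseteq G/G_f$, so $h_H(G_f)\leq h_G(G_f)$.
\end{proof}

In particular, the proof of Theorem~\ref{thm:intro}(a) is unchanged if we assume only that, for each edge $e$ of $T$, the finitely generated subgroups of $G_e$ have finite height in the stabilisers of both endpoints of $e$.

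\end{document}
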